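\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf A Short Proof that the Vectorial $p$-Laplacian Has\\
Infinitely Many Sequences of Periodic Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Man\'asevich and Mawhin, Liu and Zhang proved that for
$p\ne2$ the planar vectorial $p$-Laplacian has infinitely many different
sequences of periodic eigenvalues. We give a short proof which uses only
textbook facts on ordinary differential equations. An identity between the
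radial period and the rotation angle of a solution shows that the gaps between
the $p$-th roots of the eigenvalues tend to zero, and this is impossible for a
finite union of arithmetic progressions. No singular integrals, asymptotic
expansions or prime numbers are needed. The same identity also proves the
conjecture of Liu and Zhang on the distribution of scaling momenta.
\end{abstract}

\tableofcontents

\section{The Problem and the Results}\label{s1}

The subject of this paper is the periodic spectrum of the $p$-Laplacian for
motions in the plane. Let $p\in(1,\infty)$, $q:=p/(p-1)$, and
$\phi_p(x):=|x|^{p-2}x$, where $|\cdot|$ is the Euclidean norm of $\R^2$ and
$\phi_p(0)=0$. We write $\Sigma_p^*$ for the set of all $\lambda>0$ such that
\begin{equation}\label{eq}
\frac{d}{dt}\phi_p(\dot x)+\lambda\phi_p(x)=0,\qquad
(x(1),\dot x(1))=(x(0),\dot x(0))
\end{equation}
has a nonzero solution with values in $\R^2$. For $\varpi>0$, put
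\[
\Lambda(\varpi):=\{(2n\varpi)^p:n\in\N\},\qquad \N=\{1,2,\dots\}.
\]

Two such sequences are classically known to lie in $\Sigma_p^*$; see
\cite{dP,MM}. Motions on a line give $\Lambda(\pi_p)$, and uniform motions on
a circle give $\Lambda(\pi)$. Here
\begin{equation}\label{pip}
\pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}\in(2,\pi)\qquad\text{for }p\ne2.
\end{equation}
Man\'asevich and Mawhin \cite[p.~1306]{MM} asked whether these two sequences
exhaust $\Sigma_p^*$. The answer is the following theorem of Liu and Zhang
\cite[Theorem 1.1]{LZ}. We include in the statement the complements which come
with it there.

\begin{thm}\label{main}
Let $p\ne2$. There are positive numbers $\varpi_1,\varpi_2,\dots$, tending to
$+\infty$, such that
\begin{equation}\label{ind}
\Lambda(\varpi_m)\subset\Sigma_p^*\quad\text{for all }m,\qquad
\frac{\varpi_m}{\varpi_{m'}}\notin\N\quad\text{for }m\ne m'.
\end{equation}
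One can take $\varpi_1=\pi_p$ and $\varpi_2=\pi$. Moreover, $\Sigma_p^*$ is not
contained in any finite union of sets $\Lambda(\varpi)$.
\end{thm}

We will obtain it in a few lines from a stronger result on the set
\[
\sigma_p^*:=\{L>0:L^p\in\Sigma_p^*\}.
\]

\begin{thm}\label{gaps}
Let $p\ne2$ and $\e>0$. For every sufficiently large $L$, the interval
$[L,L+\e)$ contains a point of $\sigma_p^*$.
\end{thm}

Two remarks on these statements are in order.

$\bullet$ The last assertion of Theorem \ref{main} is essential. Condition
\eqref{ind} alone is met by the prime multiples of $\pi$, which give no new
eigenvalue. The argument of \cite{LZ} does establish this last assertion.

$\bullet$ A planar solution is also a solution in $\R^d$. Hence both theorems
hold in every dimension $d\ge2$.

The only earlier proof of Theorem \ref{main} known to us is that of \cite{LZ}.
It reduces the equation to a planar system, writes the radial period and the
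rotation angle as singular integrals, and expands both integrals to second
order at the circular motion. The sequences are then separated by estimates
for fractions with large prime numerators. We keep the starting point of that
proof: an orbit closes up when its rotation angle is a rational multiple of
$2\pi$. All the steps just listed are dispensed with.

The plan is as follows. In \S\ref{s2} we record the first integrals. In
\S\ref{s3} we define the radial period $\tau$ and the rotation angle $2\pi S$
through the zeros of a linear equation. We show that $d\tau=2\pi\mu\,dS$, where
$\mu$ is the ratio of angular momentum to energy, and that $S$ is not constant.
In \S\ref{s4} we prove the theorems. The idea is that the closed orbits with
$S=\ell/m$ and $S=(\ell+1)/m$ have periods $m\tau$ differing by about $2\pi\mu$,
and $\mu$ can be as small as we like. Scaling momenta and the sources of the
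ideas are discussed in \S\ref{s5}.

\section{Preliminaries on the Scaling System}\label{s2}

We identify $\R^2$ with $\C$, so that $x\cdot y=\operatorname{Re}(\bar xy)$.
With $y=\phi_p(\dot x)$, the equation in \eqref{eq} for $\lambda=1$ becomes the
\emph{scaling system}
\begin{equation}\label{sys}
\dot x=\phi_q(y),\qquad \dot y=-\phi_p(x).
\end{equation}
The substitution $x(t)\mapsto x(Lt)$ changes $\lambda=1$ into $\lambda=L^p$.
Therefore \emph{$\sigma_p^*$ is the set of all positive periods, minimal or not,
of nonzero solutions of \eqref{sys}}. In particular,
\begin{equation}\label{mult}
2\varpi\in\sigma_p^*\quad\Longrightarrow\quad\Lambda(\varpi)\subset\Sigma_p^*.
\end{equation}

The energy and the angular momentum
\[
H:=\frac{|x|^p}{p}+\frac{|y|^q}{q},\qquad M:=\operatorname{Im}(\bar xy)
\]
are constant along solutions. Indeed,
$\dot H=\phi_p(x)\cdot\dot x+\phi_q(y)\cdot\dot y=0$, while
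\begin{equation}\label{vir}
\frac{d}{dt}(\bar xy)=|y|^q-|x|^p
\end{equation}
is real. The ratio $|M|/H$ is called the \emph{scaling momentum} in \cite{LZ}.

\begin{lem}\label{line}
Any solution of \eqref{sys} on an interval $[0,t_0]$ with $(x(0),y(0))=(1,0)$
is real-valued.
\end{lem}

\begin{proof}
Since $H>0$ and $M=0$, the vectors $x(t)$ and $y(t)$ span a real line for each
$t$. Where $x\ne0$, the vector $\dot x$ is a real multiple of $x$, so the
direction of $x$ is locally constant. The same holds for $y$ where $y\ne0$.
Thus the line is locally constant, and it is always $\R$.
\end{proof}

\section{The Radial Period and the Rotation Angle}\label{s3}

\subsection{Construction of the functions $\tau(s)$ and $S(s)$}

For $s>0$, let $(x(t,s),y(t,s))$ be the solution of \eqref{sys} with
\[
x(0,s)=1,\qquad y(0,s)=is.
\]
It has $H=1/p+s^q/q$ and $|x||y|\ge M=s$. Hence it stays in a compact subset of
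$(\C\setminus\{0\})^2$, where the vector field is real analytic. So it is
unique, exists for all $t$, and is real analytic in $(t,s)$. Its scaling
momentum is
\[
\mu(s):=\frac{s}{1/p+s^q/q}.
\]
As $\mu'(s)=(1-s^q)/(pH^2)$, the function $\mu$ maps $(0,1)$ increasingly onto
$(0,1)$.

\begin{lem}\label{return}
There are real analytic functions $\tau(s)>0$ and $S(s)\in\R$ of
$s\in(0,\infty)$ such that $S(1)=1/\sqrt{pq}$ and, for $0<s<1$ and $t\in\R$,
\begin{equation}\label{rot}
(x,y)(t+\tau(s),s)=e^{2\pi iS(s)}\,(x,y)(t,s).
\end{equation}
\end{lem}

\begin{proof}
Put $a:=x\cdot y$. By \eqref{vir}, $\dot a=|y|^q-|x|^p$. Differentiating again
and using $p+q=pq$, we get
\begin{equation}\label{lin}
\ddot a+\kappa a=0,\qquad \kappa(t,s):=pq\,|x|^{p-2}|y|^{q-2}.
\end{equation}
Thus $a=(s^q-1)u$, where $u(t,s)$ is the solution of $\ddot u+\kappa u=0$ with
$u=0$ and $\dot u=1$ at $t=0$. For fixed $s$, the coefficient $\kappa$ has a
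positive lower bound. By Sturm's comparison theorem, $u(\cdot,s)$ has infinitely
many positive zeros. Let $\tau(s)$ be the second one. All zeros are simple, so
$\dot u(\tau(s),s)>0$, and $\tau$ is analytic by the implicit function theorem.
Let $2\pi S(s)$ be the increment of the argument of $x(\cdot,s)$ over
$[0,\tau(s)]$. It is analytic as well.

For $s=1$ we have $(x,y)=(e^{it},ie^{it})$ and $\kappa=pq$. Therefore
$2\pi S(1)=\tau(1)=2\pi/\sqrt{pq}$.

Now let $0<s<1$, and evaluate at $t=\tau(s)$. There $a=0$ and $\dot a<0$. With
$r:=|x|$, this means that $\bar xy=is$ and $(s/r)^q<r^p$. Consider the convex
function
\[
g(\rho):=\frac{\rho^p}{p}+\frac{(s/\rho)^q}{q},\qquad
\rho\,g'(\rho)=\rho^p-(s/\rho)^q\qquad(\rho>0).
\]
Its derivative is positive at $1$ and at $r$, hence between them. Conservation
of $H$ gives $g(r)=g(1)$, so $r=1$. Consequently $(x,y)=e^{2\pi iS(s)}(1,is)$ at
$t=\tau(s)$. Since \eqref{sys} is invariant under rotations, \eqref{rot} follows
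by uniqueness.
\end{proof}

\subsection{Two properties of $\tau(s)$ and $S(s)$}

\begin{lem}\label{key}
For $0<s<1$, one has
\begin{equation}\label{id}
\tau'(s)=2\pi\mu(s)\,S'(s).
\end{equation}
\end{lem}

\begin{proof}
Write $x_s,y_s$ for the partial derivatives in $s$. By \eqref{sys},
\[
\dot x\cdot y_s=\tfrac1q\,\partial_s|y|^q,\qquad
\dot y\cdot x_s=-\tfrac1p\,\partial_s|x|^p.
\]
Subtracting these from the $s$-derivatives of $\dot x\cdot y=|y|^q$ and
$\dot y\cdot x=-|x|^p$ gives
\[
\dot x_s\cdot y=\tfrac1p\,\partial_s|y|^q,\qquad
\dot y_s\cdot x=-\tfrac1q\,\partial_s|x|^p.
\]
The four equalities show that
\[
W:=\tfrac1q\,y\cdot x_s-\tfrac1p\,x\cdot y_s
\]
satisfies $\dot W=0$. At $t=0$ we have $x=1$, $x_s=0$ and $y_s=i$. Hence
$W\equiv0$.

Next differentiate $(x,y)(\tau(s),s)=e^{2\pi iS(s)}(1,is)$ in $s$. At
$t=\tau(s)$, where $|x|=1$ and $y=isx$, we obtain
\[
x_s=-\tau'\dot x+2\pi S'\,ix,\qquad y_s=-\tau'\dot y+2\pi S'\,iy+ix.
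\]
So $y\cdot x_s=2\pi sS'-s^q\tau'$ and $x\cdot y_s=\tau'-2\pi sS'$. The equality
$W=0$ now reads $(1/p+s^q/q)\,\tau'=2\pi sS'$.
\end{proof}

The hypothesis $p\ne2$ enters through the next lemma.

\begin{lem}\label{twist}
If $p\ne2$, then $S$ is not constant on any open subinterval of $(0,1)$.
\end{lem}

\begin{proof}
Otherwise $S\equiv1/\sqrt{pq}$ by analyticity, and by \eqref{id} $\tau$ equals a
constant $t_0$ on $(0,1)$. Since $p\ne2$, we have $pq>4$. Therefore
\[
x(t_0,s)=e^{2\pi i/\sqrt{pq}}\notin\R\qquad\text{for all }s\in(0,1).
\]
These solutions have $H\le1$, so they and their time derivatives are uniformly
bounded. By the Arzel\`a--Ascoli theorem they converge uniformly on $[0,t_0]$
along some sequence $s\to0$. The vector field of \eqref{sys} is continuous on
$\C^2$, so the limit is a solution. It starts at $(1,0)$ and has
$x(t_0)=e^{2\pi i/\sqrt{pq}}$, contrary to Lemma \ref{line}.
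\end{proof}

\section{Construction of Periodic Eigenvalues}\label{s4}

From now on $p\ne2$.

\subsection{Periods of closed orbits}

Let $K\subset(0,1)$ be any nonempty open interval. By Lemma \ref{twist}, there
is a nonempty open interval $I\subset(0,1)$ on which $\mu\in K$ and $S'\ne0$.
Define
\[
J:=S(I),\qquad f:=\tau\circ(S|_I)^{-1}:J\to(0,\infty).
\]
By \eqref{id},
\begin{equation}\label{slope}
f'(S(s))=2\pi\mu(s)\qquad\text{for }s\in I.
\end{equation}
If $S(s)=\ell/m$, then \eqref{rot}, applied $m$ times, shows that $m\tau(s)$ is a
period of $(x,y)(\cdot,s)$. Hence
\begin{equation}\label{per}
m f(\ell/m)\in\sigma_p^*\qquad\text{whenever }\ell\in\Z,\ m\in\N,\ \ell/m\in J.
\end{equation}
The fraction need not be in lowest terms.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{gaps}]
We may assume $\e<1$. Take $K=(0,\e/(2\pi))$, so that $0<f'<\e$ on $J$. Fix
$\alpha<\beta$ in $J$. For large $L$, the interval $[L/f(\beta),L/f(\alpha)]$ has
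length greater than $1$, and so contains a positive integer $m$. Then
$L=mf(\theta)$ for some $\theta\in[\alpha,\beta]$.

Let $\ell:=\lceil m\theta\rceil$, so that $0\le\ell/m-\theta<1/m$. Since
$m\to\infty$ as $L\to\infty$, we have $\ell/m\in J$ for large $L$. By the mean
value theorem,
\[
0\le mf(\ell/m)-L<\e,
\]
and $mf(\ell/m)\in\sigma_p^*$ by \eqref{per}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varpi_1,\dots,\varpi_k$ be any positive numbers, and put
$A:=2\varpi_1\N\cup\dots\cup2\varpi_k\N$. There is $N\in\N$ such that each
interval $[L,L+1)$ contains at most $N$ points of $A$. By Theorem \ref{gaps} with
$\e=1/(N+1)$, this interval contains at least $N+1$ points of $\sigma_p^*$ when
$L$ is large. Hence $\sigma_p^*\setminus A$ is unbounded. This proves the last
assertion of the theorem.

It also allows us to choose $\varpi_{k+1}>1+\max_{j\le k}\varpi_j$ with
$2\varpi_{k+1}\in\sigma_p^*\setminus A$. For $j\le k$, neither
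$\varpi_{k+1}/\varpi_j$ nor its reciprocal is an integer, and
$\Lambda(\varpi_{k+1})\subset\Sigma_p^*$ by \eqref{mult}. By induction, any
finite list satisfying \eqref{ind} extends to an infinite one tending to
$+\infty$. In view of \eqref{pip}, we may start from $\pi_p,\pi$.
\end{proof}

\section{Discussions and Comments}\label{s5}

\subsection{Prescribing the scaling momenta}

The following supplement is not needed for the theorems. The scaling momentum of
an eigenfunction means that of the corresponding solution of \eqref{sys}.

\begin{prop}\label{mom}
Let $p\ne2$, and let $K_1,K_2,\dots$ be nonempty open subintervals of $(0,1)$.
There are numbers $\varpi_m\to+\infty$ satisfying \eqref{ind}, and numbers
$\mu_m\in K_m$, such that every eigenvalue in $\Lambda(\varpi_m)$ has an
eigenfunction of scaling momentum $\mu_m$.
\end{prop}

\begin{proof}
Suppose that $\varpi_1,\dots,\varpi_k$ have been chosen, where $k\ge0$, and
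construct $f$ with $K=K_{k+1}$. By \eqref{slope}, the values of $f'$ fill an
open interval. So there is $\theta\in J$ with $f'(\theta)$ outside the countable
set $\bigcup_{j\le k}\varpi_j\Q$. For large $m$, the $k+1$ numbers
\[
L_{m,\nu}:=mf\Bigl(\frac{\lceil m\theta\rceil+\nu}{m}\Bigr),\qquad\nu=0,\dots,k,
\]
are periods of solutions with scaling momenta in $K_{k+1}$. They tend to
$+\infty$ with $m$. For $\nu\ne\nu'$, the mean value theorem gives
\[
\lim_{m\to\infty}(L_{m,\nu}-L_{m,\nu'})=(\nu-\nu')f'(\theta),
\]
which lies outside the closed set $\bigcup_{j\le k}2\varpi_j\Z$. Thus, for large
$m$, each of the $k$ sets $2\varpi_j\Z$ contains at most one of the numbers
$L_{m,\nu}$. One of them lies in none of these sets. Take it as
$2\varpi_{k+1}$, with $m$ so large that $\varpi_{k+1}>1+\varpi_j$ for all
$j\le k$, and conclude as in the proof of Theorem \ref{main}.
\end{proof}

The choice $K_m=(1-1/m,1)$ recovers the corollary which closes \cite[\S4]{LZ}.
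Taking all $K_m$ equal proves the first conjecture of \cite[\S6.1]{LZ}. We make
no claim about the second conjecture stated there.

\subsection{Comments on the sources}

The scaling system, the scaling momentum and the closing condition behind
\eqref{per} are taken from \cite{LZ}. In the notation of that paper,
$\tau=2\pi T_p(\mu)$ and $S=S_p(\mu)$. The value $S(1)$ is obtained there from
an integral, and the limit $S\to1/2$ as $\mu\to0$ is stated without proof. A
pigeonhole argument with $k+1$ neighbouring fractions, as in Proposition
\ref{mom}, also appears there. Lemma \ref{line} is known; it follows from the
uniqueness theorem for initial value problems \cite{dP}, \cite[Lemma 3.1]{MM}.

The other ingredients come from classical mechanics, for which see \cite{Ar}.
Formula \eqref{vir} is the virial identity. The quantity $W$ is the symplectic
product of two solutions of the variational equation, namely $(x_s,y_s)$ and the
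solution $(x/p,y/q)$ produced by homogeneity. Identity \eqref{id} is a form of
the rule that the derivative of the radial action, here $\tau-2\pi\mu S$, with
respect to the angular momentum is minus the rotation angle. The comparison of
circular with nearly rectilinear orbits in Lemma \ref{twist} is familiar from
proofs of Bertrand's theorem. For the related Hamiltonian $|x|^p+|y|^p$, Ostrover
and Ramos \cite[\S2]{OR} studied the radial action and its two end slopes by
means of explicit integrals.

\end{document}
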